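# A short proof of the borderline Calderón–Zygmund estimate for double phase equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Calderón–Zygmund theorem of Colombo–Mingione and De Filippis–Mingione for double phase equations in the full range $q/p\le 1+\alpha/n$. The solution is compared once with the solution of a frozen equation. A logarithmic cut-off makes their difference an admissible test function, and Hardy's inequality shows that the cut-off error is small. The only regularity theorem used is the classical interior gradient bound for autonomous equations. The resulting estimate needs no small radius, and its constant does not depend on the right-hand side.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$ be bounded and open, with $n\ge2$. Assume

$$
1<p<q,\qquad 0\le a\in C^{0,\alpha}(\Omega),\qquad 0<\alpha\le 1,\qquad \kappa:=\frac qp-1\le\frac\alpha n. \tag{1}
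$$

Write $[a]$ for the Hölder seminorm of $a$. For a vector or scalar $z$, put

$$
H(x,z)=|z|^p+a(x)|z|^q,\qquad h(x,z)=|z|^{p-1}+a(x)|z|^{q-1}.
$$

Let $A:\Omega\times\mathbb R^n\to\mathbb R^n$ be continuous, and $C^1$ in $z$ for $z\ne0$. Let $G:\Omega\times\mathbb R^n\to\mathbb R^n$ be a Carathéodory map. For constants $0<\nu\le L$, assume

$$
\begin{aligned}
|A(x,z)|+|\partial_zA(x,z)||z|&\le L\,h(x,z),\\
\langle\partial_zA(x,z)\xi,\xi\rangle&\ge\nu\big(|z|^{p-2}+a(x)|z|^{q-2}\big)|\xi|^2,\\
|A(x,z)-A(y,z)|&\le L|a(x)-a(y)||z|^{q-1},\\
|G(x,z)|&\le L\,h(x,z).
\end{aligned} \tag{2}
$$

Throughout, $u\in W^{1,1}(\Omega)$ is a distributional solution of

$$
\operatorname{div}A(x,Du)=\operatorname{div}G(x,F)\quad\text{in }\Omega, \tag{3}
$$

and

$$
f:=H(\cdot,Du)\in L^1(\Omega),\qquad g:=H(\cdot,F)\in L^1(\Omega).
$$

We write $(f)_E$ for the mean of $f$ over $E$, and $tB$ for the concentric dilate of a ball $B$. For a ball $B\subset\Omega$ of radius $r$, define

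$$
\omega(B):=[a]\,r^\alpha (f)_B^{\kappa}=[a]\,r^{\alpha-n\kappa}\Big(\frac1{|B_1|}\int_Bf\Big)^{\kappa}. \tag{4}
$$

**Theorem.** *Assume (1)–(3), and let $\gamma>1$ and $\Lambda\ge0$. For every ball $U\subset\Omega$ with $\omega(U)\le\Lambda$,*

$$
(f^\gamma)_{U/2}^{1/\gamma}\le c\,(f)_U+c\,(g^\gamma)_U^{1/\gamma},\qquad c=c(n,p,q,\nu,L,\gamma,\Lambda). \tag{5}
$$

*In particular, taking $\Lambda=[a]\big(\|f\|_{L^1(\Omega)}/|B_1|\big)^\kappa$ gives (5) on every ball $U\subset\Omega$ of radius at most $1$, and*

$$
H(\cdot,F)\in L^\gamma_{\rm loc}(\Omega)\ \Longrightarrow\ H(\cdot,Du)\in L^\gamma_{\rm loc}(\Omega).
$$

### Previous results

Colombo and Mingione [8] proved the implication, and (5) on small balls, when $q/p<1+\alpha/n$. De Filippis and Mingione [9, Theorem 1] included the case of equality. In their theorem, both $c$ and the admissible radius also depend on the distance to $\partial\Omega$ and on an $L^\gamma$ norm of the datum. The bound on $q/p$ is sharp by the examples of Esposito, Leonetti and Mingione [10].

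The proof in [8, 9] makes two successive comparisons and distinguishes a $p$-phase from a $(p,q)$-phase. Besides the interior gradient bound for the frozen equation, it uses:

- interior and boundary versions of Gehring's lemma;
- fractional differentiability for the non-autonomous homogeneous equation, obtained through regularized problems;
- a Calderón–Zygmund theorem up to the boundary for the frozen equation.

Recent extensions to more general equations [4, 5, 13] keep the chain of comparisons. For example, the 2026 proof of Oh and Pandey [13] still passes through fractional differentiability and Gehring's lemma.

Direct comparisons with an autonomous problem are known in the Hölder regularity theory of minimizers. Baroni, Colombo and Mingione [3] use higher integrability and Lipschitz truncation for this purpose. Hästö and Ok [11] use global Calderón–Zygmund estimates for the autonomous problem.

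### What is new

The main new point is the comparison argument in Lemma 2. Let $v$ solve the equation frozen at a minimum point of $a$ on a ball, with boundary values $u$. The usual obstacle is that $u-v$ is not known to have finite $H$-energy near the boundary, so it cannot be used as a test function.

We test instead with $\eta(u-v)$. Here $\eta$ has compact support and $|D\eta|\le\varepsilon/d$, where $d$ is the distance to the boundary of the ball. On the support of $\eta$, the function $v$ is Lipschitz. By Hardy's inequality, the term containing $D\eta$ is only of order $\varepsilon$.

Together with an elementary hole-filling inequality, this removes all three items listed above, the intermediate comparison problem, and the distinction between phases. No Lipschitz truncation or compactness argument takes their place. The Theorem also contains [9, Theorem 1] in a stronger form: the radius there can be taken equal to $1$, and $c$ depends neither on $F$ nor on the distance to $\partial\Omega$.

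The supporting arguments are adaptations of known ones, and we prove them in full. Lemma 1 is the mollification argument of [16, 10]. Lemma 3 is Widman's hole filling [15]. Lemma 5 is a real-variable lemma in the spirit of Caffarelli–Peral [7] and Shen [14], proved by the exit-time method of Acerbi–Mingione [1].

## 2. Preliminaries

The letter $C$ denotes constants depending only on $n,p,q,\nu,L$. Constants $C_\varepsilon$ may also depend on $\varepsilon$.

**Pointwise inequalities.** For $m\in\{p,q\}$ and $s,t\ge0$, we use Young's inequality in the two forms

$$
s^{m-1}t\le\varepsilon s^m+C_\varepsilon t^m,\qquad s^{m-1}t\le C_\varepsilon s^m+\varepsilon t^m.
$$

By (2), $A(x,0)=0$. Integrating the ellipticity condition along segments, and using continuity for segments through the origin, gives

$$
\langle A(x,z),z\rangle\ge\frac{\nu}{q-1}H(x,z),\qquad \langle A(x,z)-A(x,\zeta),z-\zeta\rangle\ge0. \tag{6}
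$$

Expand the second product and apply Young's inequality to its two mixed terms. This gives

$$
H(x,z)\le C\langle A(x,z)-A(x,\zeta),z-\zeta\rangle+CH(x,\zeta). \tag{7}
$$

For a ball $B\Subset\Omega$ of radius $r$, set

$$
a_B=\min_{\overline B}a,\qquad H_B(z)=|z|^p+a_B|z|^q.
$$

Then, for $x\in B$,

$$
H(x,z)=H_B(z)+(a(x)-a_B)|z|^q,\qquad 0\le a(x)-a_B\le2[a]r^\alpha. \tag{8}
$$

**The Sobolev and Hardy inequalities.** Since $q\le p(1+1/n)$, the exponent $q$ is below the Sobolev exponent of $p$. Hence

$$
\big(|w/r|^q\big)_E\le C\big(|Dw|^p\big)_E^{1+\kappa} \tag{9}
$$

in each of the following cases, where $B$ has radius $r$:

- $E=B$ and $w\in W^{1,p}_0(B)$;
- $E$ is the annulus $B\setminus\overline{B/2}$, which is connected because $n\ge2$, and $w\in W^{1,p}(E)$ has mean zero.

With $d(x)=\operatorname{dist}(x,\partial B)$, Hardy's inequality reads

$$
\int_B|w/d|^m\le\Big(\frac m{m-1}\Big)^m\int_B|Dw|^m,\qquad w\in W^{1,m}_0(B),\quad m>1. \tag{10}
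$$

To recall its proof, centre $B$ at $0$ and take $w\in C_c^\infty(B)$. Multiply $(m-1)d^{-m}\le\operatorname{div}(d^{1-m}x/|x|)$ by $|w|^m$, integrate by parts, and apply Hölder's inequality.

**The gradient bound for autonomous equations.** We use the following theorem of Lieberman [12, Lemma 5.1]. See [2, Theorem 4.1] for a recent detailed treatment.

> Let $a_0\ge0$ be constant and put $H_0(z)=|z|^p+a_0|z|^q$. Let $A_0:\mathbb R^n\to\mathbb R^n$ be continuous, be $C^1$ away from $0$, and satisfy the first two lines of (2) with $a\equiv a_0$. Suppose that $v\in W^{1,1}(B)$, $H_0(Dv)\in L^1(B)$, and $\operatorname{div}A_0(Dv)=0$ in $B$. Then $v\in C^1(B)$, and
> $$H_0(Dv(x))\le C\,\big(H_0(Dv)\big)_{B_\rho(x)}\qquad\text{whenever }B_\rho(x)\Subset B. \tag{11}$$

The constant is independent of $a_0$. Indeed, after division by $1+a_0$, the growth function $h_0(t)=(t^{p-1}+a_0t^{q-1})/(1+a_0)$ satisfies $h_0(1)=1$ and $p-1\le th_0'(t)/h_0(t)\le q-1$. This result concerns uniformly elliptic equations with no $x$-dependence, and it involves no restriction on $q/p$.

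**Lemma 1 (test functions).** *If $\varphi\in W^{1,1}(\Omega)$ has compact support and $H(\cdot,D\varphi)\in L^1(\Omega)$, then*

$$
\int_\Omega\langle A(x,Du)-G(x,F),D\varphi\rangle=0.
$$

*Proof.* Let a subscript $\delta$ denote standard mollification at a small scale $\delta\le1$. We have $|D\varphi_\delta|^p\le C\delta^{-n}\int|D\varphi|^p$. Since $n\kappa\le\alpha$, the quantity $2[a]\delta^\alpha|D\varphi_\delta|^{q-p}$ is bounded by a number $c_\varphi$ independent of $\delta$.

For $x\in\operatorname{supp}\varphi_\delta$, apply (8) on $B=B_\delta(x)$ and then Jensen's inequality:

$$
H(x,D\varphi_\delta(x))\le(1+c_\varphi)H_B(D\varphi_\delta(x))\le(1+c_\varphi)\,[H(\cdot,D\varphi)]_\delta(x).
$$

The right side converges in $L^1$. By Young's inequality,

$$
|\langle A(x,Du)-G(x,F),D\varphi_\delta\rangle|\le C\big(f+g+H(x,D\varphi_\delta)\big),
$$

so these products are uniformly integrable. Their integrals vanish by (3), and $D\varphi_\delta\to D\varphi$ almost everywhere. Let $\delta\to0$. ∎

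## 3. The comparison

**Lemma 2.** *There is $K=K(n,p,q,\nu,L)\ge1$ such that, for every ball $B\Subset\Omega$ and every $\varepsilon\in(0,1)$,*

$$
\int_{B/2}\big(f-K(f)_B\big)_+\le\big(\varepsilon+C_\varepsilon\,\omega(B)\big)\int_Bf+C_\varepsilon\int_Bg. \tag{12}
$$

*Proof.* Let $r$ be the radius of $B$. Put $d=\operatorname{dist}(\cdot,\partial B)$ and $b=a-a_B$. Choose $x_0\in\overline B$ with $a(x_0)=a_B$, and let $A_0=A(x_0,\cdot)$.

*Step 1: the frozen solution.* Let $m=q$ if $a_B>0$, and $m=p$ otherwise. Since $H_B(Du)\le f$, we have $u\in W^{1,m}(B)$. The field $A_0$ is continuous and monotone, with $m$-growth and $m$-coercivity. The Browder–Minty theorem [6] therefore gives $v\in u+W^{1,m}_0(B)$ such that

$$
\int_B\langle A_0(Dv),D\varphi\rangle=0\qquad\text{for all }\varphi\in W_0^{1,m}(B). \tag{13}
$$

Put $w=u-v$. Testing (13) with $w$ and using (6) and Young's inequality gives $\int_BH_B(Dv)\le C\int_BH_B(Du)$. Apply (10) with exponent $p$, and also with exponent $q$ if $a_B>0$. We obtain

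$$
\int_B\big(H_B(Dv)+H_B(Dw)+H_B(w/d)\big)\le C\int_Bf. \tag{14}
$$

Now (11), with $\rho=d(x)/2$, gives

$$
H_B(Dv(x))\le C\Big(\frac r{d(x)}\Big)^n(f)_B\qquad(x\in B). \tag{15}
$$

*Step 2: the cut-off.* On $B$, define

$$
\eta=\min\Big\{1,\Big(1+\varepsilon\log\frac{2d}r\Big)_+\Big\},\qquad S=\{\eta>0\}=\Big\{d>\frac r2e^{-1/\varepsilon}\Big\}.
$$

Then $\eta$ is Lipschitz, $\eta=1$ on $B/2$, $S\Subset B$, and $|D\eta|\le\varepsilon/d$. Set

$$
Z=|Dv|+|w|/d,\qquad Y=|Du|+Z.
$$

On $S$ we have $r/d\le C_\varepsilon$. Use (15) for $|Dv|$, and (9) and (14) for $|w|/d$. This gives $\int_SZ^q\le C_\varepsilon(f)_B^{1+\kappa}|B|$. By (8),

$$
\int_SbZ^q\le C_\varepsilon\,\omega(B)\int_Bf. \tag{16}
$$

Also $H(x,Y)\le C\big(f+H_B(Z)+bZ^q\big)$, so (14) and (16) give

$$
\int_SH(x,Y)\le\big(C+C_\varepsilon\,\omega(B)\big)\int_Bf. \tag{17}
$$

The first constant in (17) is independent of $\varepsilon$. This is what Hardy's inequality provides.

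*Step 3: testing.* The function $\varphi=\eta w$ vanishes outside $S$ and satisfies

$$
|D\varphi|\le Y,\qquad |wD\eta|\le\varepsilon Y.
$$

By (17), its extension by zero is admissible in Lemma 1. It is also admissible in (13). Put

$$
P=\langle A(x,Du)-A(x,Dv),Du-Dv\rangle\ge0.
$$

Subtracting the two equations and rearranging gives

$$
\int_S\eta P=\int_S\langle G(x,F)+A_0(Dv)-A(x,Dv),D\varphi\rangle-\int_S\langle A(x,Du)-A(x,Dv),wD\eta\rangle.
$$

Every term is integrable, since it is bounded by $C(g+H(x,Y))$. By (2), $|A_0(Dv)-A(x,Dv)|\le LbZ^{q-1}$. Using Young's inequality and $b\le a$, and then (16) and (17), we find

$$
\begin{aligned}
\int_{B/2}P&\le L\int_S\big(h(x,F)Y+bZ^{q-1}Y+2\varepsilon H(x,Y)\big)\\
&\le4L\varepsilon\int_SH(x,Y)+C_\varepsilon\int_S\big(g+bZ^q\big)\\
&\le\big(C\varepsilon+C_\varepsilon\,\omega(B)\big)\int_Bf+C_\varepsilon\int_Bg.
\end{aligned} \tag{18}
$$

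On $B/2$ we have $d\ge r/2$. There, (7), (8) and (15) give

$$
f\le CP+CH_B(Dv)+Cb|Dv|^q\le K(f)_B+C\big(P+bZ^q\big),
$$

with $K\ge1$ independent of $\varepsilon$. By (16) and (18), inequality (12) holds with $C\varepsilon$ in place of $\varepsilon$. Renaming $\varepsilon$ finishes the proof. ∎

## 4. Removing the term $\omega(B)$

In the borderline case, (4) contains no positive power of the radius. We show that, on a ball deep inside $U$, either $\omega(B)$ is small or the energy is already controlled by $g$.

**Lemma 3 (hole filling).** *For every ball $B\Subset\Omega$,*

$$
\int_{B/2}f\le C\big(1+\omega(B)\big)\int_{B\setminus(B/2)}f+C\int_Bg.
$$

*Proof.* Let $r$ be the radius of $B$. Put $E=B\setminus\overline{B/2}$ and $w=u-(u)_E$. Poincaré's inequality on $E$, with exponent $p$ and also with exponent $q$ if $a_B>0$, gives $\int_EH_B(w/r)\le C\int_Ef$. By (8), (9) and $(f)_E\le2(f)_B$,

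$$
\int_EH(x,w/r)\le C\big(1+\omega(B)\big)\int_Ef. \tag{19}
$$

Let $\eta=\min\{1,2\operatorname{dist}(\cdot,\mathbb R^n\setminus B)/r\}$. By (19), the function $\eta w$ is admissible in Lemma 1. Using (2), (6) and Young's inequality, we get

$$
\begin{aligned}
\int_B\eta f&\le C\int_B\eta\,h(x,F)|Du|+C\int_E\big(h(x,Du)+h(x,F)\big)\frac{|w|}r\\
&\le\frac12\int_B\eta f+C\int_Bg+C\int_E\big(f+H(x,w/r)\big).
\end{aligned}
$$

Absorb the first term and apply (19). ∎

**Lemma 4.** *Let $U\subset\Omega$ be a ball with $\omega(U)\le\Lambda$, and let $K$ be as in Lemma 2. For every $\varepsilon\in(0,1)$ there is $N=N(n,p,q,\nu,L,\Lambda,\varepsilon)\ge1$ such that*

$$
\int_{B/2}\big(f-K(f)_B\big)_+\le\varepsilon\int_Bf+N\int_{NB}g\qquad\text{for all balls $B$ with }NB\Subset U. \tag{20}
$$

*Proof.* Take $N=2^k$, with the integer $k\ge1$ to be chosen. By (4) and $\alpha\ge n\kappa$, every ball contained in $U$ has $\omega\le\Lambda$. Apply Lemma 3 to $2B,4B,\dots,2^kB$, add the inequalities, and divide by $k$. The annuli are disjoint, so

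$$
\int_Bf\le\frac{C_1}k\int_Uf+C_1\int_{NB}g,\qquad C_1=C(1+\Lambda).
$$

If the second term on the right is at least the first, then $\int_Bf\le2C_1\int_{NB}g$. In this case (20) holds as soon as $N\ge2C_1$.

Otherwise $\int_Bf\le(2C_1/k)\int_Uf$, and (4) gives $\omega(B)\le(2C_1/k)^\kappa\Lambda$. Then Lemma 2, applied with $\varepsilon/2$, gives (20) as soon as

$$
C_{\varepsilon/2}\,(2C_1/k)^\kappa\Lambda\le\varepsilon/2\qquad\text{and}\qquad N\ge C_{\varepsilon/2}.
$$

All three conditions hold for a sufficiently large $k$ depending only on the stated quantities. ∎

## 5. A real-variable lemma and the conclusion

The equation plays no role in the next lemma.

**Lemma 5.** *Given $K\ge1$ and $\gamma>1$, put*

$$
T=3^nK+1,\qquad \varepsilon=\frac{(2T)^{1-\gamma}}{8\cdot30^n}.
$$

*Let $f,g\ge0$ be any integrable functions on a ball $U$ that satisfy (20) with this $\varepsilon$ and some $N\ge1$. Then (5) holds with $c=c(n,K,\gamma,N)$.*

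*Proof.* By translation and dilation we may assume $U=B_1(0)$. We may also assume that $g\in L^\gamma(U)$ and $(f)_U>0$. Extend $f$ and $g$ by zero outside $U$. Set $d(x)=(1-|x|)_+$, $M=N^{n+1}/\varepsilon$, and

$$
\psi=d^n(f+Mg),\qquad t_0=(1+20N)^n(f+Mg)_U,\qquad\Phi(t)=\int_U(\psi-t)_+.
$$

*Step 1: a level set inequality.* Fix $t>t_0$, and let $x$ be a Lebesgue point of $\psi$ with $\psi(x)>t$. The mean $(\psi)_{B_\rho(x)}$ is continuous in $\rho$ and tends to $0$ as $\rho\to\infty$. So there is a largest $\rho>0$ with $(\psi)_{B_\rho(x)}=t$, and the means over larger concentric balls are less than $t$.

Since $d\le d(x)+\rho$ on $B_\rho(x)$,

$$
t_0<t\le\big(1+d(x)/\rho\big)^n(f+Mg)_U.
$$

Hence $d(x)>20N\rho$. Put $B=B_{10\rho}(x)$ and $\mu=(3d(x)/2)^n$. Then $NB\Subset U$, and $d^n\le\mu\le3^nd^n$ on $NB$. By the choice of $\rho$,

$$
\mu\,(f)_B\le3^nt,\qquad \mu M\,(g)_{NB}\le3^nt.
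$$

Multiplying (20) by $\mu$ therefore gives

$$
\int_{B_{5\rho}(x)}(d^nf-3^nKt)_+\le2\cdot30^n\varepsilon\,t\,|B_\rho|\le4\cdot30^n\varepsilon\int_{B_\rho(x)}(\psi-t/2)_+.
$$

The last step uses $t|B_\rho|=2\int_{B_\rho(x)}(\psi-t/2)$.

By Vitali's covering lemma, there is a countable disjoint family of these balls $B_\rho(x)$ whose fivefold dilates cover $\{\psi>t\}$ up to a null set. The function $(d^nf-3^nKt)_+$ vanishes outside $\{\psi>t\}$. Moreover,

$$
(\psi-Tt)_+\le(d^nf-3^nKt)_++(Mg-t)_+.
$$

Summing over the family, we obtain

$$
\Phi(Tt)\le4\cdot30^n\varepsilon\,\Phi(t/2)+\int_U(Mg-t)_+\qquad(t>t_0). \tag{21}
$$

*Step 2: integration.* For every $t\ge0$ we have $\Phi(t)\le\int_U\psi\le t_0|U|$. Since $\gamma>1$, the integral

$$
I(s)=\int_0^st^{\gamma-2}\Phi(t)\,dt
$$

is finite for every $s>0$. We also use the identity

$$
\int_0^\infty t^{\gamma-2}(\sigma-t)_+\,dt=\frac{\sigma^\gamma}{\gamma(\gamma-1)}\qquad(\sigma\ge0). \tag{22}
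$$

Integrate $t^{\gamma-2}\Phi(Tt)$ over $(0,s)$. Use $\Phi\le t_0|U|$ for $t\le t_0$, and (21) for $t>t_0$. This gives

$$
T^{1-\gamma}I(Ts)\le\frac{t_0^\gamma|U|}{\gamma-1}+4\cdot30^n\varepsilon\,2^{\gamma-1}I(s/2)+\frac{M^\gamma}{\gamma(\gamma-1)}\int_Ug^\gamma.
$$

By the choice of $\varepsilon$, the middle term on the right is at most $\frac12T^{1-\gamma}I(Ts)$. Absorb it, let $s\to\infty$, and use (22) again:

$$
\int_U\psi^\gamma\le2T^{\gamma-1}\Big(\gamma\,t_0^\gamma|U|+M^\gamma\int_Ug^\gamma\Big).
$$

Since $f\le2^n\psi$ on $U/2$, this proves (5). ∎

**Proof of the Theorem.** Take $K$ from Lemma 2, then $\varepsilon$ from Lemma 5, and then $N$ from Lemma 4. Lemma 4 gives (20), and Lemma 5 gives (5) with $c=c(n,p,q,\nu,L,\gamma,\Lambda)$.

If $U$ has radius at most $1$, then (1) and (4) give $\omega(U)\le[a]\big(\|f\|_{L^1(\Omega)}/|B_1|\big)^\kappa$. Finally, every compact subset of $\Omega$ is covered by finitely many balls $U/2$ with $U\Subset\Omega$ of radius at most $1$. This proves the implication. ∎
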